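\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Erm}{\mathrm{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eloc}{\mathsf{E}}
\newcommand{\U}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vel}{\mathrm{v}}
\newcommand{\pc}{p_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Slowdown of biased random walk in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the speed of biased random walk on the infinite cluster of bond
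percolation on $\Z^d$, $d\geq2$, with the speed of the same walk on the full
lattice. Fribergh expanded the speed to first order at $p=1$. He deduced that
percolation slows the walk down at high density for certain biases, among them
those along a coordinate axis, and expected the same for every bias.

We prove that this expectation is correct. Our main result goes beyond high
density. For a bias of any strength along a coordinate axis, and for an open set
of biases containing the main diagonals, the walk on the cluster is strictly
slower than the walk on $\Z^d$ for every $p\in(\pc,1)$. The proof combines an
entropy inequality with an estimate for the effect of exchanging two edges at a
vertex.
\end{abstract}

\maketitle

\section{Introduction}

A particle driven by a constant field through a diluted lattice is commonly
described by a biased random walk on the infinite cluster of Bernoulli bond
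percolation on $\Z^d$. The model goes back to Barma and Dhar \cite{BD}. Its
rigorous study began with Berger, Gantert and Peres \cite{BGP} and Sznitman
\cite{Sz}, who showed that the walk has a deterministic asymptotic velocity,
which is nonzero for weak fields and zero for strong ones. Fribergh and Hammond
\cite{FH} proved that a single critical strength separates the two regimes. Much
less is known about the size of the velocity when it does not vanish, see the
survey \cite{BF}.

A basic question is whether the dilution slows the particle down. It may seem
that it has to, since closed edges create detours and dead ends. However, closing
an edge perpendicular to the field increases the local drift at both of its
endpoints. If the field points along a coordinate axis and all perpendicular
edges are closed, then the walk is strictly faster than on $\Z^d$. Bounds that
hold for all subgraphs, such as those obtained from the hitting time estimates of
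Vir\'ag \cite{Vi02}, therefore cannot give the answer. One has to use that the
edges are removed without regard to their direction, although the walk sees them
through a stationary measure that is not known explicitly.

For Galton--Watson trees, the corresponding question is settled. Lyons, Pemantle
and Peres \cite{LPP} conjectured that the speed of the biased walk is at most the
value given by the formula for a regular tree with the same mean offspring
number. This was proved by Chen \cite{Ch} and Vir\'ag \cite{Vi00}, and it also
follows from A\"id\'ekon's formula for the speed \cite{Ai}. For simple random
walk on the infinite clusters of a regular tree, Chen and Zhang \cite{CZ} showed
that the speed increases with the percolation parameter $p$.

On $\Z^d$, the closest earlier result is due to Fribergh \cite{Fr}. He computed
the derivative of the velocity at $p=1$ and showed that it corresponds to a
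slowdown under a condition that covers biases along an axis and weak biases. He
expected this for every bias, and raised the question of what happens in the
rest of the supercritical phase.

In this paper we address both points. Theorem \ref{Thm:high density} determines
the sign of the derivative at $p=1$ for every bias. The main result, Theorem
\ref{Thm:slowdown}, is not perturbative. If the bias points along a coordinate
axis, then the walk on the cluster is strictly slower than the walk on $\Z^d$, in
every dimension, for every strength of the bias and for every $p\in(\pc,1)$. The
same is true for an open set of biases that contains the main diagonals. We do
not obtain the comparison at all $p$ for the remaining directions, and we do not
prove that the speed is monotone in $p$.

Let us comment on the method. Averaging the environment against a killed Green
function and resampling it at one vertex is an idea of Kalikow \cite{Ka}, which
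was used for expansions of the velocity by Sabot \cite{Sa} and Fribergh
\cite{Fr}. Lemma \ref{Lem:entropy} is a version of the classical entropy balance
for Markov chains, see \cite{Sch}. What is new is that the dissipation term in
this balance controls the effect of the resampling, with a good enough constant
at every value of $p$.

\section{Preliminaries and main results}

In this section we define the model, recall what we need from earlier work and
state our results.

\subsection{Biased random walk on the percolation cluster.}

Let $d\geq2$ and let $\U=\{\pm e_1,\ldots,\pm e_d\}$ be the set of unit vectors
of $\Z^d$. Under $\Prm_p$, the edges of $\Z^d$ are independently open with
probability $p$ and closed with probability $q:=1-p$. For a configuration
$\omega$, we put $\omega_e(x)=1$ if the edge between $x$ and $x+e$ is open, and
$\omega_e(x)=0$ otherwise. We assume that $p$ exceeds the critical value $\pc$,
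so that the event $\I$ that the origin lies in an infinite open cluster has
positive probability.

We use the parametrization of \cite{Sz,Fr,FH}. The bias is a vector
$\ell\in\R^d\setminus\{0\}$, and we set
\[
w_e:=\exp(\ell\cdot e),\qquad \sigma_e:=w_e-w_{-e},\qquad Z:=\sum_{e\in\U}w_e .
\]
We call $e$ \emph{forward} if $\ell\cdot e>0$ and \emph{backward} if
$\ell\cdot e<0$. Given $\omega$, the walk $(X_n)_{n\geq0}$ starts at $0$ and
jumps from $x$ to $x+e$ with probability proportional to $\omega_e(x)w_e$.

\subsection{Known results on the speed.}

Two results from the literature enter our proofs.

\begin{proposition}[Theorems 1.2 and 3.4 in \cite{Sz}]\label{Prop:LLN}
Let $p>\pc$. There is a deterministic vector $\vel(p)=\vel(p,\ell)\in\R^d$ such
that, almost surely on $\I$, we have $\ell\cdot X_n\to\infty$ and
$X_n/n\to\vel(p)$.
\end{proposition}

On the full lattice, the steps are i.i.d.\ with law $\pi_e:=w_e/Z$, and
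$\vel(1)=\sum_e\pi_e e$. For this walk, let $\Gamma(x)$ be the expected number of
visits to $0$ when started from $x$, and put $H_e:=\Gamma(0)-\Gamma(e)$.

\begin{proposition}[Section 2 in \cite{Fr}]\label{Prop:expansion}
As $p\uparrow1$, we have $\vel(p)=\vel(1)-(1-p)\vel'(1)+o(1-p)$, where
\begin{equation}\label{eq:derivative}
\vel'(1)=\sum_{e\in\U}\frac{(\vel(1)\cdot e)\,\pi_eH_e}
{1-\pi_eH_e-\pi_{-e}H_{-e}}\,\big(e-\vel(1)\big).
\end{equation}
\end{proposition}

\subsection{Slowdown.}

We call $\ell\neq0$ \emph{axial} if it is a multiple of some $e_i$, and
\emph{diagonal} if $|\ell_1|=\ldots=|\ell_d|$. The following theorem is our main
result.

\begin{theorem}\label{Thm:slowdown}
For every $d\geq2$, there is an open set $O\subset\R^d\setminus\{0\}$ that
contains all diagonal vectors and has the following property. If $\ell$ is axial
or $\ell\in O$, then there is a constant $c=c(d,\ell)>0$ such that
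\begin{equation}\label{eq:slowdown}
\ell\cdot\vel(p)\leq\frac{\ell\cdot\vel(1)}{1+c\,(1-p)}
\qquad\text{for all }p\in(\pc,1).
\end{equation}
\end{theorem}

For axial and diagonal $\ell$, symmetry shows that $\vel(p)$ is a nonnegative
multiple of $\ell$, so that $|\vel(p)|<|\vel(1)|$ for all $p\in(\pc,1)$. By
Proposition \ref{Prop:expansion}, the order $1-p$ of the gap in
\eqref{eq:slowdown} is optimal. At high density, no restriction on the bias is
needed:

\begin{theorem}\label{Thm:high density}
For every $d\geq2$ and every $\ell\neq0$,
\[
\vel(1)\cdot\vel'(1)>0\qquad\text{and}\qquad\ell\cdot\vel'(1)>0 .
\]
In particular, $|\vel(p)|<|\vel(1)|$ and $\ell\cdot\vel(p)<\ell\cdot\vel(1)$ for
all $p<1$ close enough to $1$.
\end{theorem}

\subsection{Sketch of the proof.}

Let the walk run in continuous time, crossing an open edge in direction $e$ at
rate $w_e$, and let $a_e$ be the fraction of time during which the edge in
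direction $e$ at its position is open. Then $\vel(p)$ is the mean of the vectors
$e$ with weights $w_ea_e$. If all $a_e$ were equal, we would get $\vel(1)$.

Suppose that $\ell$ points in direction $e_1$. We would like $a_{e_1}$ to be the
smallest of the $a_e$. An entropy computation shows that
$\sigma_{e_1}(a_{-e_1}-a_{e_1})\geq b$, where the dissipation $b\geq0$ measures
how much the occupation density of the walk varies between neighboring vertices.
This holds on every subgraph. To compare $a_{e_1}$ with $a_e$ for a perpendicular
$e$, we exchange the states of the two corresponding edges at a vertex, which
preserves $\Prm_p$. It can happen that the vertex is occupied longer when the
open edge is the forward one. We show that this forces atypical currents through
the two edges, and hence dissipation. The work lies in checking that the total
loss is smaller than the gain from $a_{-e_1}-a_{e_1}$.

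\subsection{Outline of the proofs.}\label{subsec:outline}

Theorem \ref{Thm:slowdown} is proved in three steps. Throughout, $c_1,c_2,\ldots$
are positive constants that depend only on $d$ and $\ell$.
\begin{enumerate}
\item We construct numbers $a_e\geq0$ and $b\geq0$ such that
$T:=\sum_ew_ea_e>0$,
\begin{equation}\label{eq:step 1}
T\,\vel(p)=\sum_{e\in\U}w_ea_e\,e\qquad\text{and}\qquad
\sum_{e\in\U}\sigma_ea_e\leq-b .
\end{equation}
\item We show that, for every $\ell\neq0$,
\begin{equation}\label{eq:step 2}
q\,T\,\ell\cdot\vel(p)\leq c_1b .
\end{equation}
\item We show that, if $\ell$ is axial or close to a diagonal vector,
\begin{equation}\label{eq:step 3}
T\,\ell\cdot\big(\vel(p)-\vel(1)\big)\leq-c_2b .
\end{equation}
\end{enumerate}
Together, \eqref{eq:step 2} and \eqref{eq:step 3} give \eqref{eq:slowdown} with
$c=c_2/c_1$. The proof of Theorem \ref{Thm:high density} does not depend on these
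steps and is given in Section \ref{sec:high density}.

\section{Background on the Green function}\label{sec:Green}

The results of this section hold for every fixed configuration $\omega$.

\subsection{Currents and dissipation.}

Let $(Y_t)_{t\geq0}$ be the walk that jumps from $x$ to $x+e$ at rate
$\omega_e(x)w_e$. Its jump chain is $X$. For $\delta\in(0,1]$, define
\[
G(y,x):=\int_0^\infty\exp(-\delta t)\,P^y_\omega(Y_t=x)\,\mathrm{d}t
\qquad\text{and}\qquad f(x):=G(0,x),
\]
where $P^y_\omega$ is the law of $Y$ started at $y$. Then $\delta f$ is the law
of the walk at an independent exponential time of rate $\delta$, and $f$ is
positive exactly on the cluster of the origin. The strong Markov property and
reversibility with respect to the weights $\exp(2\ell\cdot x)$ give
\begin{equation}\label{eq:Green}
G(y,x)\leq G(x,x)\qquad\text{and}\qquad
f(x+e)\geq f(x)\frac{G(x,x+e)}{G(x,x)}=w_e^2f(x)\frac{G(x+e,x)}{G(x,x)},
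\end{equation}
whether or not the edge between $x$ and $x+e$ is open.

The \emph{current} through an open edge is $J_e(x):=w_ef(x)-w_{-e}f(x+e)$. In
this notation, the forward equation reads
\begin{equation}\label{eq:forward}
\delta f(x)+\sum_{e\in\U}\omega_e(x)J_e(x)=\1_{\{x=0\}} .
\end{equation}
Since the jump rates are bounded, this equation has a unique summable solution
for every summable right-hand side $h$, namely $\sum_yh(y)G(y,\cdot)$.

Let $\chi(\rho):=\rho\log\rho-\rho+1$ and $\psi(\rho):=\rho-1-\log\rho$. Both
functions are convex, vanish at $1$ and are positive elsewhere. For an open edge
with $f(x)>0$, we put $\rho_e(x):=f(x+e)/f(x)$ and define the \emph{dissipation}
terms
\[
D_e(x):=w_{-e}f(x)\chi(\rho_e(x)),\qquad
D^*_e(x):=D_{-e}(x+e)=w_ef(x)\psi(\rho_e(x)).
\]
If $f(x)=0$, both are defined to be $0$.

\begin{lemma}\label{Lem:entropy}
For all $\omega$ and $\delta\in(0,1]$,
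\[
\sum_{x\in\Z^d}\sum_{e\in\U}\omega_e(x)\big(D_e(x)+\sigma_ef(x)\big)
\leq Z+d\log(3/\delta).
\]
\end{lemma}

\begin{proof}
The probability measure $\delta f$ satisfies
$\sum_x|x|_1\,\delta f(x)\leq Z/\delta$. By Gibbs' inequality, its entropy is at
most
\[
Z+\log\sum_x\exp(-\delta|x|_1)\leq Z+d\log(3/\delta).
\]
In particular, $\sum_xf(x)|\log f(x)|<\infty$. Moreover,
$\sum_e\omega_e(x)w_{-e}f(x+e)\leq(Z+\delta)f(x)$ by \eqref{eq:forward}. Hence
the sums below, taken over the cluster of the origin, converge absolutely.
Reversing the orientation of edges, we find
\begin{align*}
\sum_{x,e}\omega_e(x)D_e(x)&=\sum_{x,e}\omega_e(x)D^*_e(x)\\
&=-\sum_{x,e}\omega_e(x)\sigma_ef(x)+\sum_x\log f(x)\sum_e\omega_e(x)J_e(x).
\end{align*}
By \eqref{eq:forward}, the last term equals $\log(\delta f(0))$ plus the entropy
of $\delta f$. The claim follows because $\delta f(0)\leq1$.
\end{proof}

\subsection{Exchanging two edges.}\label{subsec:exchange}

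Fix $\delta$, a vertex $x\neq0$ and the states of all edges that are not incident
to $x$. The configuration is then determined by the set $S\subset\U$ of open
directions at $x$. We write $f[S]$, $J_e[S]$, $\rho_e[S]$, $D_e[S]$ and
$D^*_e[S]$ for the values at $x$ of the quantities defined above, and $S+e$ for
$S\cup\{e\}$. If $f[S]>0$, then \eqref{eq:forward} takes the form
\begin{equation}\label{eq:balance}
\sum_{e\in S}w_{-e}\big(\rho_e[S]-1\big)=\delta+\sum_{e\in S}\sigma_e .
\end{equation}

The next lemma says that an edge $e'$ can drain $x$ more effectively than an edge
$e$ only if it carries a comparable current.

\begin{lemma}\label{Lem:exchange}
Let $e\notin S$ and suppose that $J:=J_e[S+e]>0$. Put $F:=f[S+e]$ and
$t:=1-J/(w_eF)\in[0,1)$.
\begin{itemize}
\item[(a)] We have $f[S]>F>0$.
\item[(b)] If $e'\notin S+e$ and $f[S+e']=\theta F$ with $\theta<1$, then
$J_{e'}[S+e']\geq(1-t\theta)J$.
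\item[(c)] If $e'\notin S+e$ and $f[S+e+e']=\theta F$ with $\theta<1$, then
$J_{e'}[S+e+e']\geq(1-\theta)J$.
\end{itemize}
\end{lemma}

\begin{proof}
We indicate the configuration by a subscript and put $y:=x+e$. The function
$f_{S+e}$ solves the forward equation of the configuration $S$ with right-hand
side $\1_{\{0\}}-J\1_{\{x\}}+J\1_{\{y\}}$. Hence
\begin{equation}\label{eq:rank one}
f_{S+e}=f_S-J_e[S+e]\,\big(G_S(x,\cdot)-G_S(y,\cdot)\big).
\end{equation}
This identity holds for all $S$ and all $e\notin S$, whatever the sign of the
current.

Let $u:=G_S(y,x)/G_S(x,x)\in[0,1]$ and $r:=f[S]/F$. Evaluating
\eqref{eq:rank one} at $x$ gives
\begin{equation}\label{eq:at x}
(r-1)F=J(1-u)G_S(x,x),
\end{equation}
so that $r\geq1$. Evaluating it at $y$ and using \eqref{eq:Green}, we get
\[
w_e^2\,tF=f_{S+e}(y)\geq f_S(y)\geq w_e^2\,u\,rF .
\]
Thus $u\leq t/r<1$. Now \eqref{eq:at x} yields $r>1$, which is (a), and
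\[
G_S(x,x)\leq\frac{F}{J}\cdot\frac{r(r-1)}{r-t}.
\]

In the situation of (b), we apply \eqref{eq:rank one} to $S$ and $e'$. It shows
that $J_{e'}[S+e']>0$ and $(r-\theta)F\leq J_{e'}[S+e']\,G_S(x,x)$. Therefore,
\[
\frac{J_{e'}[S+e']}{J}\geq\frac{(r-\theta)(r-t)}{r(r-1)}
=1-t\theta+\frac{t\theta(r-1)^2+(1-\theta)(1-t)r}{r(r-1)}\geq1-t\theta .
\]

For (c), write $G$ for $G_{S+e}$. The backward equation at $x$ is
\[
\delta G(x,x)+\sum_{e''\in S+e}w_{e''}\big(G(x,x)-G(x+e'',x)\big)=1 .
\]
By \eqref{eq:Green}, all its terms are nonnegative and $G(y,x)\leq t\,G(x,x)$.
Hence $G(x,x)\leq1/(w_e(1-t))=F/J$. Applying \eqref{eq:rank one} to $S+e$ and
$e'$, we obtain $0<(1-\theta)F\leq J_{e'}[S+e+e']\,G(x,x)$, and (c) follows.
\end{proof}

\subsection{The truncated occupation density.}

If $f$ took the same value at $x$ and $x+e$, the current would be
$\sigma_ef(x)$. We now discount $f$ according to how far the current is from this
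value. Let $e\notin S$ be forward. We define
\[
j:=\frac{J_e[S+e]}{\sigma_ef[S+e]}\qquad\text{and}\qquad
\varphi_e[S]:=f[S+e]\,\big(j(2-j)\big)^+ ,
\]
with $\varphi_e[S]:=0$ if $f[S+e]=0$.

\begin{lemma}\label{Lem:phi}
Let $e\notin S$ be forward and write $\varphi=\varphi_e[S]$.
\begin{itemize}
\item[(a)] We have $\varphi\leq f[S]$ and
\[
0\leq f[S+e]-\varphi\leq\frac{D_e[S+e]+D^*_e[S+e]}{w_e\sigma_e^2}.
\]
\item[(b)] Let $e'\notin S+e$, let $S'$ be $S+e'$ or $S+e+e'$, and suppose that
$\varphi>f[S']$. Then $0<j<2$ and $f[S']>0$, the number
$z:=J_{e'}[S']/(\sigma_ef[S'])$ is positive, and
\begin{equation}\label{eq:phi bound}
\varphi\leq f[S']\,(1+z/2)^2 .
\end{equation}
If $S'=S+e'$, then moreover
\begin{equation}\label{eq:phi bound sharp}
\varphi\leq f[S']\,(2-j)\big(z+j-(1-w_e^{-2})j^2\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $F:=f[S+e]>0$. Then $F-\varphi=F\min\{(1-j)^2,1\}\geq0$. If
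$\varphi>0$, then $0<j<2$, and Lemma \ref{Lem:exchange}(a) gives
$\varphi\leq F<f[S]$. With $\rho:=\rho_e[S+e]$, we have
$\rho-1=w_e\sigma_e(1-j)$ and
\[
D_e[S+e]+D^*_e[S+e]=\sigma_eF\,(\rho-1-j\log\rho).
\]
If $j\geq0$, this is at least $w_e\sigma_e^2F(1-j)^2$ since
$\log\rho\leq\rho-1$. If $j<0$, then $\rho>1$ and it is at least
$w_e\sigma_e^2F$. This proves (a).

In (b), we have $\varphi>0$ and hence $f[S]>0$. So $x$ is connected to the origin
in the configuration $S$, and $f[S']>0$. Further, $\theta:=f[S']/F<1$. Parts (b)
and (c) of Lemma \ref{Lem:exchange} show that $z>0$ and
\[
jF\leq f[S'](z+tj)\quad\text{if }S'=S+e',\qquad
jF\leq f[S'](z+j)\quad\text{if }S'=S+e+e',
\]
where $t=1-(1-w_e^{-2})j\leq1$. We multiply by $2-j$ and use
$(2-j)(z+j)\leq(1+z/2)^2$.
\end{proof}

\section{Averaging arguments}\label{sec:averaging}

Throughout this section, $p\in(\pc,1)$ is fixed.

\subsection{Local inequalities.}

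In the setting of Section \ref{subsec:exchange}, let $\Eloc$ denote expectation
with respect to a random set $S\subset\U$ that contains each direction
independently with probability $p$.

\begin{definition}
Let $\alpha_e\in\R$ and $\beta_e,\beta^*_e\geq0$ for $e\in\U$. We call
\begin{equation}\label{eq:local}
\Eloc\Big[\sum_{e\in S}\alpha_ef[S]\Big]\leq
\Eloc\Big[\sum_{e\in S}\big(\beta_eD_e[S]+\beta^*_eD^*_e[S]\big)\Big]
\end{equation}
a \emph{local inequality} if there is $\delta_0>0$ such that it holds for all
$\delta\leq\delta_0$, all $x\neq0$ and all states of the edges not incident to
$x$.
\end{definition}

The following proposition contains Step 1 of Section \ref{subsec:outline}.

\begin{proposition}\label{Prop:averages}
There are numbers $a_e,b_e\in[0,\infty)$, $e\in\U$, with the following
properties.
\begin{itemize}
\item[(a)] We have $T=\sum_ew_ea_e>0$, and \eqref{eq:step 1} holds with
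$b:=\sum_eb_e$.
\item[(b)] Every local inequality \eqref{eq:local} implies
$\sum_e\alpha_ea_e\leq\sum_e(\beta_eb_e+\beta^*_eb_{-e})$.
\end{itemize}
\end{proposition}

\begin{proof}
For $L\in\N$, let $\Lambda_L:=\{-L,\ldots,L\}^d$, and let $\Prm^L$ be $\Prm_p$
conditioned on all edges with both endpoints in $\Lambda_L$ being open. Then
$\varepsilon_L:=\Prm^L(\I^c)$ is the probability that $\Lambda_L$ meets no
infinite cluster, so $\varepsilon_L\to0$. Put
\[
A_e:=\delta\,\Erm^L\Big[\sum_x\omega_e(x)f(x)\Big],\qquad
B_e:=\delta\,\Erm^L\Big[\sum_x\omega_e(x)D_e(x)\Big].
\]
We have $0\leq A_e\leq1$. Since the origin is not isolated, we also have
$\sum_ew_eA_e\geq\min_ew_e$. By Lemma \ref{Lem:entropy},
\[
\sum_e(B_e+\sigma_eA_e)\leq\delta\big(Z+d\log(3/\delta)\big),
\]
so the $B_e$ are bounded uniformly in $\delta$ and $L$. We let first
$\delta\downarrow0$ and then $L\to\infty$, along subsequences on which all $A_e$
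and $B_e$ converge, and call the limits $a_e$ and $b_e$. Then $T>0$, and the
inequality in \eqref{eq:step 1} holds.

Let $N_t$ be the number of jumps of $Y$ up to time $t$, and let $\E^L$ be the
expectation over the walk and over $\omega$ with law $\Prm^L$. Integrating the
jump rates, we obtain
\[
\sum_ew_eA_e\big(e-\vel(p)\big)
=\delta^2\int_0^\infty\exp(-\delta t)\,\E^L\big[Y_t-\vel(p)N_t\big]\,\mathrm{d}t .
\]
Given $\omega$, the process $(N_t)$ is dominated by a Poisson process of rate
$Z$, and $|Y_t-\vel(p)N_t|\leq2N_t$. Since $\Prm^L$ is absolutely continuous with
respect to $\Prm_p$, Proposition \ref{Prop:LLN} shows that
$(Y_t-\vel(p)N_t)/t\to0$ almost surely on $\I$. By uniform integrability,
\[
\limsup_{t\to\infty}t^{-1}\E^L|Y_t-\vel(p)N_t|\leq2Z\varepsilon_L .
\]
It follows that $\sum_ew_ea_e(e-\vel(p))=0$, which completes the proof of (a).

For (b), let $x\notin\Lambda_L$. Under $\Prm^L$, the edges at $x$ are i.i.d.\ and
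independent of the other edges. We integrate \eqref{eq:local} over the latter,
multiply by $\delta$ and sum over $x\notin\Lambda_L$. This gives
\[
\sum_e\alpha_eA_e\leq\sum_e(\beta_eB_e+\beta^*_eB_{-e})
+\sum_e|\alpha_e|\;\Erm^L\Big[\delta\sum_{x\in\Lambda_L}f(x)\Big].
\]
The random variable in the last expectation is at most $1$. By transience, it
tends to $0$ almost surely on $\I$ as $\delta\downarrow0$. So the upper limit of
the expectation is at most $\varepsilon_L$, and (b) follows.
\end{proof}

\subsection{A lower bound for the dissipation.}

Step 2 rests on the observation that $f$ cannot be locally constant both before
and after a forward edge is opened.

\begin{lemma}\label{Lem:lower bound}
For every forward $e$, we have $qa_e\leq c_3b$. Consequently,
\eqref{eq:step 2} holds.
\end{lemma}

\begin{proof}
Let $e\notin S$ and $\varphi_e[S]>0$. By Lemma \ref{Lem:phi}(a), both $f[S]$ and
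$f[S+e]$ are at least $\varphi_e[S]$. The right-hand sides of \eqref{eq:balance}
for $S$ and for $S+e$ differ by $\sigma_e$. Hence one of these two sets, say
$S'$, contains an $e'$ with $|\rho_{e'}[S']-1|\geq\sigma_e/(2Z)$, and so
$D_{e'}[S']\geq c_4\varphi_e[S]$. Each of the two states of the edge $e$ has
probability at least $pq$. Therefore,
\[
c_4\,pq\,\Eloc\big[\varphi_e[S\setminus\{e\}]\big]
\leq\Eloc\Big[\sum_{e'\in S}D_{e'}[S]\Big].
\]
Together with Lemma \ref{Lem:phi}(a), this yields the local inequality
\[
q\,\Eloc\big[\1_{\{e\in S\}}f[S]\big]\leq
\frac{\Eloc\big[\1_{\{e\in S\}}(D_e[S]+D^*_e[S])\big]}{w_e\sigma_e^2}
+\frac1{c_4}\,\Eloc\Big[\sum_{e'\in S}D_{e'}[S]\Big].
\]
The first claim now follows from Proposition \ref{Prop:averages}(b). For the
second, notice that by \eqref{eq:step 1}, $T\,\ell\cdot\vel(p)$ is at most the
sum of $(\ell\cdot e)w_ea_e$ over the forward $e$.
\end{proof}

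\subsection{Comparison of directions.}

We need two further estimates, whose proofs are deferred to Section
\ref{sec:local}. In the first one, the size of the constant does not matter.

\begin{lemma}\label{Lem:forward backward}
If $e$ is forward and $e'$ is backward, then
\[
a_e-a_{e'}\leq C_{e,e'}\,b,\qquad\text{where}\quad
C_{e,e'}:=\frac1{w_e\sigma_e^2}+\frac{(1+1/(2\sigma_e))^2}{\chi(w_{e'}^2)} .
\]
\end{lemma}

In the second one, it does. For $\ell=\lambda e_1$ with $\lambda>0$, we write
$\pm$ for the index $\pm e_1$ and set
\begin{equation}\label{eq:axial notation}
w:=w_+,\quad\sigma:=\sigma_+,\quad\T:=\U\setminus\{\pm e_1\},\quad
N:=|\T|=2d-2,\quad K:=0.99+\frac N{2w}.
\end{equation}

\begin{lemma}\label{Lem:axial}
If $\ell=\lambda e_1$ with $\lambda>0$, then
$\;Na_+-\sum_{e\in\T}a_e\leq2Kb/\sigma^2$.
\end{lemma}

\section{Proof of Theorem \ref{Thm:slowdown}}

Steps 1 and 2 of Section \ref{subsec:outline} are provided by Proposition
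\ref{Prop:averages} and Lemma \ref{Lem:lower bound}. It remains to prove
\eqref{eq:step 3}.

\begin{proof}[Proof of \eqref{eq:step 3} for axial $\ell$]
By symmetry, we may assume that $\ell=\lambda e_1$ with $\lambda>0$. Let
$s:=\vel(1)\cdot e_1=\sigma/Z$, and recall that $Z=w+w^{-1}+N$. By
\eqref{eq:step 1},
\begin{align*}
T\big(\vel(p)\cdot e_1-s\big)
&=wa_+-w^{-1}a_--s\Big(wa_++w^{-1}a_-+\sum_{e\in\T}a_e\Big)\\
&=s\Big(Na_+-\sum_{e\in\T}a_e\Big)-\frac{1+s}{w}\,(a_--a_+).
\end{align*}
The inequality in \eqref{eq:step 1} says that $a_--a_+\geq b/\sigma$. Further,
$1+s=s(2w+N)/\sigma$. Using Lemma \ref{Lem:axial}, we conclude that
\[
T\big(\vel(p)\cdot e_1-s\big)\leq\frac{s}{\sigma^2}\Big(2K-2-\frac Nw\Big)b
=-\frac{s}{50\,\sigma^2}\,b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:step 3} near the diagonals]
Suppose that no coordinate of $\ell$ vanishes, and define
\[
\mu_e:=\frac{w_e\,\ell\cdot(e-\vel(1))}{\sigma_e},\qquad
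\mu:=\min_{e\in\U}\mu_e,\qquad k_e:=\sigma_e(\mu_e-\mu).
\]
Then $k_e\geq0$ for forward $e$, $k_e\leq0$ for backward $e$, and $\sum_ek_e=0$.
Let $k$ be the sum of the $k_e$ over the forward $e$, and let $C$ be the largest
of the constants in Lemma \ref{Lem:forward backward}. We define $O$ as the set of
all $\ell$ with nonzero coordinates for which $Ck<\mu$. This set is open and does
not depend on $p$. If $|\ell_i|=h$ for all $i$, then
$\ell\cdot\vel(1)=h\tanh h$ and $\mu_e=h/\sinh(2h)$ for every $e$. In this case
$k=0<\mu$, so $O$ contains the diagonal vectors.

The sum $\sum_ek_ea_e$ equals $k$ times a convex combination of differences
$a_e-a_{e'}$ with $e$ forward and $e'$ backward. For $\ell\in O$ we have $\mu>0$,
and \eqref{eq:step 1} and Lemma \ref{Lem:forward backward} give
\[
T\,\ell\cdot\big(\vel(p)-\vel(1)\big)=\sum_ek_ea_e+\mu\sum_e\sigma_ea_e
\leq-(\mu-Ck)\,b .\qedhere
\]
\end{proof}

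\section{Local estimates}\label{sec:local}

In this section we prove Lemmas \ref{Lem:forward backward} and \ref{Lem:axial}.
We work in the setting of Section \ref{subsec:exchange}.

\subsection{Forward and backward edges.}

\begin{proof}[Proof of Lemma \ref{Lem:forward backward}]
Let $S\subset\U\setminus\{e,e'\}$ and suppose that $\varphi_e[S]>f[S+e']$. By
Lemma \ref{Lem:phi}(b), the current $J_{e'}[S+e']$ is positive. This means that
$\rho_{e'}[S+e']<w_{e'}^2<1$, so that
$D_{e'}[S+e']\geq\chi(w_{e'}^2)f[S+e']$. The number $z$ in \eqref{eq:phi bound}
is at most $w_{e'}/\sigma_e\leq1/\sigma_e$. Hence
\[
\varphi_e[S]-f[S+e']\leq\frac{(1+1/(2\sigma_e))^2}{\chi(w_{e'}^2)}\,D_{e'}[S+e'].
\]
This is trivially true if $\varphi_e[S]\leq f[S+e']$. We add the upper bound of
Lemma \ref{Lem:phi}(a), multiply by the common probability of the sets $S+e$ and
$S+e'$, and sum over $S$. The result is the local inequality
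\begin{align*}
\Eloc\big[(\1_{\{e\in S\}}-\1_{\{e'\in S\}})f[S]\big]
&\leq\frac{\Eloc\big[\1_{\{e\in S\}}(D_e[S]+D^*_e[S])\big]}{w_e\sigma_e^2}\\
&\qquad+\frac{(1+1/(2\sigma_e))^2}{\chi(w_{e'}^2)}\,
\Eloc\big[\1_{\{e'\in S\}}D_{e'}[S]\big],
\end{align*}
and Proposition \ref{Prop:averages}(b) applies.
\end{proof}

\subsection{Forward and perpendicular edges.}

For the rest of this section, $\ell=\lambda e_1$, the notation
\eqref{eq:axial notation} is in force, and $\delta\leq\sigma/(8K)$. We also fix
the state of the backward edge at $x$: let $S_0=\{-e_1\}$ if it is open and
$S_0=\varnothing$ otherwise. For $M\subset\T$, we write $m:=|M|$,
$S_M:=S_0\cup M$ and $S^+_M:=S_M+e_1$, and we set
\[
f_M:=f[S^+_M],\qquad g_M:=f[S_M],\qquad\varphi_M:=\varphi_+[S_M].
\]
By Lemma \ref{Lem:phi}(a),
\begin{equation}\label{eq:phi below}
0\leq\varphi_M\leq\min\{f_M,g_M\}.
\end{equation}
The dissipation enters through
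\[
P_{M,e}:=\frac{2K}{\sigma^2}D_e[S^+_M],\qquad
Q_{M,e}:=\frac{2K}{\sigma^2}D_e[S_M],\qquad
U_M:=\frac{1.98}{\sigma^2}\big(D_-[S_M]+D^*_-[S_M]\big),
\]
where $e\in M$, and where $U_M:=0$ if the backward edge is closed. We let $P_M$
and $Q_M$ be the sums of $P_{M,e}$ and $Q_{M,e}$ over $e\in M$, write $M-e$ for
$M\setminus\{e\}$, and put $\gamma:=1/(4K-1)$.

We first bound the loss caused by one perpendicular edge.

\begin{lemma}\label{Lem:loss}
Let $e\in M$.
\begin{itemize}
\item[(a)] If $w\geq\sqrt2$, then $\varphi_{M-e}-g_M\leq Q_{M,e}$.
\item[(b)] For every $w>1$ and every $\vartheta\geq1$,
\[
\varphi_{M-e}-g_M\leq Q_{M,e}+\gamma\,\varphi_{M-e}\qquad\text{and}\qquad
\varphi_{M-e}-f_M\leq\vartheta P_{M,e}+\frac\gamma\vartheta\,\varphi_{M-e}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Each inequality is trivial unless its left-hand side is positive. In that case,
we apply Lemma \ref{Lem:phi}(b) to the set $S_{M-e}$, the forward direction $e_1$
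and the second direction $e$, with $S'=S_M$ or $S'=S^+_M$. Since $w_e=1$, we have
$\sigma z=1-\rho_e[S']\in(0,1)$. By \eqref{eq:chi},
\begin{equation}\label{eq:drain}
\frac{2K}{\sigma^2}D_e[S']\geq Kz^2f[S'].
\end{equation}

For (a), we have $1-w^{-2}\geq1/2$. With $y:=2-j\in(0,2)$, inequality
\eqref{eq:phi bound sharp} thus gives
$\varphi_{M-e}\leq g_M(yz+y^2-y^3/2)$. If $w\leq3$, then $K\geq1.32$ because
$N\geq2$. If $w\geq3$, then $z\leq1/\sigma\leq3/8$ and $K\geq0.99$. In both
cases, Lemma \ref{Lem:cubic} yields $\varphi_{M-e}\leq g_M(1+Kz^2)$, and (a)
follows from \eqref{eq:drain}.

For (b), we combine \eqref{eq:phi bound} and \eqref{eq:drain} to get
\[
\varphi_{M-e}-f[S']-\vartheta\,\frac{2K}{\sigma^2}D_e[S']
\leq f[S']\Big(z-\Big(\vartheta K-\frac14\Big)z^2\Big)
\leq\frac{f[S']}{4\vartheta K-1}\leq\frac\gamma\vartheta\,\varphi_{M-e}.\qedhere
\]
\end{proof}

When the bias is weak, the error terms in (b) remain to be paid for. To this end,
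we use the configurations in which exactly one of the two edges parallel to
$\ell$ is open. In these, \eqref{eq:balance} forces dissipation.

\begin{lemma}\label{Lem:gain}
Let $w<\sqrt2$ and $M\subset\T$.
\begin{itemize}
\item[(a)] If the backward edge is closed, then
$\gamma(N-m)\varphi_M\leq m(f_M-\varphi_M)+P_M$.
\item[(b)] If the backward edge is open, then
$\gamma(N-m)\varphi_M\leq Q_M+U_M$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\varphi_M>0$.

(a) In the configuration $S^+_M$, the forward current is $\sigma jf_M$ with
$0<j<2$. By \eqref{eq:forward}, $\sum_{e\in M}(\rho_e-1)=\sigma j+\delta$. In
particular, $m\geq1$. Let $i:=\min\{j,1\}$. From Jensen's inequality,
\eqref{eq:chi} and $\sigma<3/4$, we infer
\[
P_M\geq\frac{2K}{\sigma^2}\,f_M\,m\,\chi\Big(1+\frac{\sigma i}m\Big)
\geq\frac{4K}{5m}\,i^2f_M .
\]
Moreover, $f_M-\varphi_M\geq(1-i)^2f_M$. By the Cauchy--Schwarz inequality,
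\[
m(f_M-\varphi_M)+P_M\geq f_M\Big(\frac1m+\frac{5m}{4K}\Big)^{-1}.
\]
The claim follows from \eqref{eq:count 2} and \eqref{eq:phi below}.

(b) In the configuration $S_M$, put $z_e:=(1-\rho_e)^+/\sigma$ for $e\in M$ and
$z_-:=w(1-\rho_-)^+/\sigma$. Equation \eqref{eq:balance} shows that
$z_-+\sum_{e\in M}z_e\geq1-\delta/\sigma$. By \eqref{eq:chi},
\[
Q_M\geq Kg_M\sum_{e\in M}z_e^2\qquad\text{and}\qquad
U_M\geq0.99\,(w^{-1}+w^{-3})\,g_Mz_-^2\geq g_Mz_-^2 ,
\]
where the last step uses $w<\sqrt2$. The Cauchy--Schwarz inequality and
\eqref{eq:count 1} now give
\[
Q_M+U_M\geq g_M\,\frac{(1-\delta/\sigma)^2}{1+m/K}
\geq g_M\,(1-\delta/\sigma)^2\,\frac{N-m}{4K-2}.
\]
Finally, $(1-\delta/\sigma)^2\geq1-1/(4K)\geq(4K-2)\gamma$, and
$g_M\geq\varphi_M$.
\end{proof}

\subsection{Averaging over the perpendicular edges.}

\begin{proof}[Proof of Lemma \ref{Lem:axial}]
Let $M\subset\T$ be random, containing each direction independently with
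probability $p$, and write $\langle\,\cdot\,\rangle$ for the expectation.
Conditioning on $M\setminus\{e\}$ for each $e\in\T$, we see that
\begin{equation}\label{eq:resampling}
q\,\Big\langle\sum_{e\in M}\varphi_{M-e}\Big\rangle
=p\,\big\langle(N-m)\varphi_M\big\rangle .
\end{equation}
We claim that, for either state of the backward edge,
\begin{equation}\label{eq:claim}
\Delta:=q\,\Big\langle\sum_{e\in M}(\varphi_{M-e}-g_M)\Big\rangle
\leq p\,\big\langle m(f_M-\varphi_M)+P_M\big\rangle
+q\,\big\langle Q_M+U_M\big\rangle .
\end{equation}
For $w\geq\sqrt2$, this is immediate from Lemma \ref{Lem:loss}(a). So let
$w<\sqrt2$ and put $R:=\gamma\langle(N-m)\varphi_M\rangle$. We distinguish three
cases, and use Lemma \ref{Lem:loss}(b) and \eqref{eq:resampling} in each of them.
\smallskip

\noindent\emph{Case 1: the backward edge is closed.}
Here $\Delta\leq q\langle Q_M\rangle+pR$, and \eqref{eq:claim} follows from Lemma
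\ref{Lem:gain}(a).
\smallskip

\noindent\emph{Case 2: the backward edge is open and $p\geq q$.}
By \eqref{eq:phi below},
\begin{equation}\label{eq:via f}
\varphi_{M-e}-g_M\leq(\varphi_{M-e}-f_M)+(f_M-\varphi_M).
\end{equation}
Choosing $\vartheta=p/q$, we get
\[
\Delta\leq p\langle P_M\rangle+qR+q\langle m(f_M-\varphi_M)\rangle ,
\]
and \eqref{eq:claim} follows from Lemma \ref{Lem:gain}(b).
\smallskip

\noindent\emph{Case 3: the backward edge is open and $p<q$.}
We split the factor $q$ in $\Delta$ as $p+(q-p)$. To the first part we apply
\eqref{eq:via f} and the second inequality of Lemma \ref{Lem:loss}(b) with
$\vartheta=1$. To the second part we apply its first inequality. This yields
\[
\Delta\leq p\langle m(f_M-\varphi_M)+P_M\rangle+(q-p)\langle Q_M\rangle+pR ,
\]
and \eqref{eq:claim} again follows from Lemma \ref{Lem:gain}(b).
\smallskip

By \eqref{eq:resampling}, inequality \eqref{eq:claim} can be rewritten as
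\[
Np\,\langle\varphi_M\rangle-\big\langle m(pf_M+qg_M)\big\rangle
\leq\big\langle pP_M+qQ_M+qU_M\big\rangle .
\]
We bound $f_M-\varphi_M$ by Lemma \ref{Lem:phi}(a) and average over the state of
the backward edge. This gives the local inequality
\begin{align*}
\Eloc\big[(N\1_{\{e_1\in S\}}-|S\cap\T|)f[S]\big]
&\leq\frac N{w\sigma^2}\,\Eloc\big[\1_{\{e_1\in S\}}(D_+[S]+D^*_+[S])\big]\\
&\qquad+\frac{1.98}{\sigma^2}\,\Eloc\big[\1_{\{-e_1\in S\}}(D_-[S]+D^*_-[S])\big]\\
&\qquad+\frac{2K}{\sigma^2}\,\Eloc\Big[\sum_{e\in S\cap\T}D_e[S]\Big].
\end{align*}
Since $N/w+1.98=2K$, the lemma follows from Proposition \ref{Prop:averages}(b).
\end{proof}

This finishes the proof of Theorem \ref{Thm:slowdown}.

\section{Proof of Theorem \ref{Thm:high density}}\label{sec:high density}

The point is that the coefficients in \eqref{eq:derivative} depend on $e$ only
through $w_e$, and that this dependence is monotone on the forward directions.

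\begin{proof}[Proof of Theorem \ref{Thm:high density}]
On the full lattice, every path of length $n$ from $x$ to $0$ has probability
$Z^{-n}\exp(-\ell\cdot x)$, and the number of such paths is the same for all
$x\in\U$. Hence there is a number $g_1>0$ such that $\Gamma(e)=g_1/w_e$ for all
$e\in\U$. Let $g_0:=\Gamma(0)$ and $\bar w:=\max_ew_e>1$. Since
$\Gamma(e)\leq\Gamma(0)$, we have $H_e=g_0-g_1/w_e\geq0$ for all $e$, and
$g_1\leq g_0/\bar w<g_0$. In particular, $H_e>0$ whenever $w_e\geq1$.

Conditioning on the first step shows that $\sum_e\pi_eH_e=1$. The denominator in
\eqref{eq:derivative} therefore equals $\sum_{e'\neq\pm e}\pi_{e'}H_{e'}$, which
is positive because $d\geq2$. As $\vel(1)\cdot e=\sigma_e/Z$, we can write
\[
\vel'(1)=\sum_{e\in\U}\pi_e\,\Phi(w_e)\,\big(e-\vel(1)\big),\qquad
\Phi(s):=\frac{(s-s^{-1})(g_0-g_1s^{-1})}{Z+2g_1-(s+s^{-1})g_0}.
\]
On $[1,\bar w]$, the numerator of $\Phi$ is nonnegative and strictly increasing,
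while the denominator is decreasing and is positive at $\bar w$. So $\Phi$ is
strictly increasing on $[1,\bar w]$, with $\Phi(1)=0$. Further, $\Phi(w_e)\leq0$
for backward $e$.

Now let $\xi=\ell$ or $\xi=\vel(1)$. Then $\xi\cdot e=u(w_e)$, where
$u(s)=\log s$ or $u(s)=(s-s^{-1})/Z$, respectively. In both cases, $u$ is
continuous and strictly increasing with $u(1)=0$, and
$0<\xi\cdot\vel(1)<u(\bar w)$. Choose $s_*\in(1,\bar w)$ with
$u(s_*)=\xi\cdot\vel(1)$. Since $\sum_e\pi_e(u(w_e)-u(s_*))=0$, we have
\[
\xi\cdot\vel'(1)=\sum_{e\in\U}\pi_e\,\big(\Phi(w_e)-\Phi(s_*)\big)
\big(u(w_e)-u(s_*)\big).
\]
In each summand, both differences have the sign of $w_e-s_*$. All summands are
thus nonnegative, and those with $w_e=\bar w$ are positive. The last assertion of
the theorem follows from Proposition \ref{Prop:expansion}.
\end{proof}

\appendix
\section{Auxiliary results}

We collect the elementary inequalities used in Section \ref{sec:local}. First,
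\begin{equation}\label{eq:chi}
\min\{\chi(1-s),\psi(1-s)\}\geq\frac{s^2}2\quad(0\leq s<1),\qquad
\chi(1+s)\geq\frac{s^2}{2(1+s/3)}\quad(s\geq0).
\end{equation}
The first bound holds because $\chi''\geq1$ and $\psi''\geq1$ on $(0,1]$. The
second is the standard bound that leads from Bennett's to Bernstein's inequality.

\begin{lemma}\label{Lem:cubic}
Let $y,z\geq0$ and $V:=yz+y^2-y^3/2$. Then $V\leq1+1.32z^2$. If $z\leq3/8$, then
$V\leq1+0.99z^2$.
\end{lemma}

\begin{proof}
We have $yz-1.32z^2\leq y^2/5.28\leq0.19y^2$. The maximum of $1.19y^2-y^3/2$ over
$y\geq0$ is $\frac{16}{27}\cdot1.19^3$, and $1.19^3<1.686<\frac{27}{16}$. This
proves the first bound.

Let $z\leq3/8$. If $y\leq3/4$, then $V-z^2\leq5y^2/4\leq45/64$. If $y\geq3/4$,
then $yz-z^2\leq3y/8-9/64$, and hence
\[
V-z^2\leq\frac{63}{64}-\frac12\Big(y-\frac32\Big)^2(y+1)\leq\frac{63}{64}.
\]
The second bound follows since $0.01z^2<1/64$.
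\end{proof}

\begin{lemma}
Let $N$ and $K$ be as in \eqref{eq:axial notation}, with $w<\sqrt2$. Then
\begin{align}
(N-m)\Big(1+\frac mK\Big)&\leq4K-2\qquad\text{for }m=0,\ldots,N,
\label{eq:count 1}\\
(N-m)\Big(\frac1m+\frac{5m}{4K}\Big)&\leq4K-1\qquad\text{for }m=1,\ldots,N.
\label{eq:count 2}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa:=K-0.99=N/(2w)$. Then $N^2\leq8\kappa^2$ and $N\leq3\kappa$, so that
$N+K\leq4K-2$. The left-hand side of \eqref{eq:count 1} is at most
$(N+K)^2/(4K)\leq4K-2$. For $m\geq2$, the left-hand side of \eqref{eq:count 2} is
at most
\[
\frac N2+\frac{5N^2}{16K}\leq\frac32\kappa+\frac52\kappa\leq4K-1 .
\]
For $m=1$, it is at most $3\kappa-1+15/4=3K-0.22\leq4K-1$.
\end{proof}

\end{document}
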